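\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\YY}{\mathbb{Y}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\widetilde{\beta}}

\newtheorem{theorem}{Theorem}[section]
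\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Small pure resolutions for square matrices]{Boij--S\"oderberg theory for square matrices: \\ Small pure resolutions and integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ford, Levinson and Sam determined, up to rational multiple, the $\GL$-equivariant Betti tables of Cohen--Macaulay modules supported on the determinant hypersurface. They conjectured that each extremal ray of the resulting cone is realized by a `small' resolution, built from only two Schur functors. We prove this conjecture. We deduce a form of their theorem in which the unspecified multiple is replaced by explicit ones, and we extend the construction to rectangular matrices. The proof views equivariant free modules as generalized Verma modules and removes the poles from a one-parameter family of intertwining operators.
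\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equivariant Betti tables, with and without rescaling}

Boij--S\"oderberg theory classifies the Betti tables of graded modules over a polynomial ring, provided that one ignores positive scalars. The tables span a cone, and its extremal rays come from pure resolutions \cite{BS,EFW,ES}. It is a finer problem to decide which integer points of the cone are actual Betti tables; see \cite{ErS}.

Ford, Levinson and Sam \cite{FLS} began a version of the theory for Grassmannians. Here one studies $\GL(V)$-equivariant modules over the coordinate ring $R=\Sym(V\otimes W^*)$ of the space of matrices $\Hom(V,W)$. The Betti number $\beta_{i,\lambda}$ counts the copies of the Schur functor $\SS_\lambda(V)$ among the generators of the $i$-th syzygies. The case $\dim V=\dim W=k$ is the base of this theory: Ford and Levinson \cite{FL} showed that the pairing of Betti tables with cohomology tables on any Grassmannian takes values in the derived form of the cone for square matrices.

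The main theorem of \cite{FLS} describes the cone for square matrices. It is cut out by one linear equation and a family of `antichain inequalities'; we call a nonnegative table satisfying these conditions \newword{admissible}. There is one extremal ray for each pair of weights $\lambda\subsetneq\mu$. Write $K_\lambda=\dim\SS_\lambda(\CC^k)$. The resolution constructed in \cite{FLS} on the ray of $(\lambda,\mu)$ is a composite of one map for each box of $\mu/\lambda$. Its rank is the product of the numbers $K_\alpha$ along a saturated chain from $\lambda$ to $\mu$.

Ford, Levinson and Sam conjectured that only the two ends of the chain are needed \cite[Conjecture~4.10]{FLS}. They obtained this when $\mu/\lambda$ is a box or, more generally, a connected border strip, and when $\lambda_1\le\mu_k$. We know of no further cases in the literature. Our main result is the full conjecture. We call a module or a map \newword{bi-equivariant} if it is equivariant for $\GL(V)\times\GL(W)$.

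\begin{theorem}\label{thm:main}
Let $\dim V=\dim W=k$, and let $\lambda\subsetneq\mu$ be weakly decreasing sequences of $k$ integers. There is a bi-equivariant Cohen--Macaulay module $M$, supported on the singular matrices, with minimal free resolution
\begin{equation}\label{eq:small}
M\leftarrow \SS_\lambda(V)\otimes\SS_\mu(W)\otimes R\leftarrow \SS_\mu(V)\otimes\SS_\lambda(W)\otimes R\leftarrow 0 .
\end{equation}
\end{theorem}

Following \cite{FLS}, we call \eqref{eq:small} a \newword{small pure resolution}. Its rank $K_\lambda K_\mu$ is usually the least possible. Indeed, when the characters of $\SS_\lambda$ and $\SS_\mu$ are coprime, the Betti tables of bi-equivariant modules on this ray are exactly the positive integer multiples of the table of \eqref{eq:small} (Proposition~\ref{prop:sharp}). For arbitrary tables we obtain the following effective form of the cone theorem.

\begin{theorem}\label{thm:integral}
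Let $\beta$ be an admissible table with integer entries, $m>0$ of which are nonzero. Let $D$ be the least common multiple, and $H$ the maximum, of the numbers $K_\lambda K_\mu$ over all pairs $\lambda\subsetneq\mu$ with $\beta_{0,\lambda}\beta_{1,\mu}\ne0$.
\begin{enumerate}
\item[(a)] If $D$ divides every $K_\lambda\beta_{i,\lambda}$, then $\beta$ itself is the Betti table of a bi-equivariant module. In particular, $D\beta$ is always such a table.
\item[(b)] The table $d\beta$ is the Betti table of a $\GL(V)$-equivariant module for every integer $d\ge (m-1)H$.
\end{enumerate}
\end{theorem}

These multiples depend only on which entries of $\beta$ are nonzero. No single multiple works for all $k$ and all tables (Example~\ref{ex:koszul}). The essential input for part (b) is a theorem of Derksen and Makam \cite{DM1}. We also show that the map in \eqref{eq:small} extends to $k\times n$ matrices for all $n\ge k$, and that it remains injective at every matrix of full rank (Theorem~\ref{thm:rect}). We do not determine the cone for $n>k$, and our arguments require characteristic zero.

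The proof of Theorem~\ref{thm:main} combines several known ideas. Bi-equivariant free $R$-modules are generalized Verma modules for $\gl(V\oplus W)$; Enright and Hunziker \cite{EH} used this kind of structure to resolve determinantal varieties, and \cite[Remark~4.6]{FLS} points in a related direction. Our Proposition~\ref{prop:torsion} belongs to Irving's theory of socular weights \cite{Irv}. The operator in Lemma~\ref{lem:rmatrix} is the $R$-matrix of two evaluation modules for the Yangian of $\gl_k$ \cite{NT,Mol}, and its relevance reflects the link between Yangians and finite $W$-algebras \cite{BK}. We prove what we need of these facts directly. The $R$-matrix alone does not solve the problem, because it can fail to be invertible at the only parameter where it has no poles (Example~\ref{ex:21}). The new step is to remove the poles at the other parameters. It is in the spirit of Jantzen's deformation method \cite{Jan} and of the $Q$-operators of Branson and Gover \cite{BG}.

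\subsection{Structure of the paper}

Section~\ref{sec:setup} fixes notation and recalls the cone of \cite{FLS}. In Section~\ref{sec:cone} we assume Theorem~\ref{thm:main}, deduce Theorem~\ref{thm:integral}, and discuss sharpness. Section~\ref{sec:construction}, which is independent of Section~\ref{sec:cone}, proves Theorem~\ref{thm:main} and its extension to rectangular matrices.

\section{Setup}\label{sec:setup}

We work over $\CC$, and all representations of groups are algebraic. Except in \S\ref{ss:rect}, both $V$ and $W$ have dimension $k$.

\subsection{Background}

Let $\YY_\pm$ be the set of weakly decreasing sequences $\lambda\in\ZZ^k$. We write $\lambda\subseteq\mu$ if $\lambda_i\le\mu_i$ for all $i$, and $|\lambda|=\sum_i\lambda_i$. The irreducible representation of $\GL(V)$ with highest weight $\lambda$ is $\SS_\lambda(V)$, and its character is $s_\lambda$. By Pieri's rule, $\SS_\mu(V)$ is a summand of $\SS_\lambda(V)\otimes V^{\otimes r}$ whenever $\lambda\subseteq\mu$ and $r=|\mu|-|\lambda|$.

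Put $G=\GL(V)\times\GL(W)$. The Cauchy identity reads
\begin{equation}\label{eq:cauchy}
R\cong\bigoplus_{\nu_k\ge0}\SS_\nu(V)\otimes\SS_\nu(W^*).
\end{equation}
Choose bases $v_1,\dots,v_k$ of $V$ and $w_1,\dots,w_k$ of $W$. Then $R$ is the polynomial ring in the variables $x_{ij}=v_i\otimes w_j^*$. We write $\partial_{ij}=\partial/\partial x_{ij}$, $\Delta=\det(x_{ij})$ and $R_\Delta=R[\Delta^{-1}]$. Let $\one\in\Hom(V,W)$ be the map $v_i\mapsto w_i$, so that $x_{ij}(\one)=\delta_{ij}$. Its stabilizer in $G$ is the diagonal subgroup $\GL_k$.

We regard a map $\Phi$ of free modules as a matrix of functions on $\Hom(V,W)$, and write $\Phi(T)$ for its value at $T$.

\begin{lemma}\label{lem:orbit}
Let $F$ and $F'$ be finite-dimensional vector spaces.
\begin{enumerate}
\item[(i)] If $F,F'$ are representations of $G$, then $\Phi\mapsto\Phi(\one)$ is a bijection from the bi-equivariant $R_\Delta$-linear maps $F\otimes R_\Delta\to F'\otimes R_\Delta$ to $\Hom_{\GL_k}(F,F')$.
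\item[(ii)] If $F,F'$ are representations of $\GL(V)$ of equal dimension, then an equivariant $R$-linear map $\Phi\colon F\otimes R\to F'\otimes R$ is injective if and only if $\Phi(\one)$ is invertible. In that case $\det\Phi$ is a nonzero scalar times a power of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $\{\Delta\neq0\}$ is the homogeneous space $G/\GL_k$, which gives (i). It is also a single $\GL(V)$-orbit, so in (ii) the function $\det\Phi$ vanishes either everywhere or nowhere on it. Since $\Delta$ is irreducible, (ii) follows.
\end{proof}

\subsection{Betti tables and the cone}

The modules of interest are the finitely generated $\GL(V)$-equivariant Cohen--Macaulay modules $M$ with support $\{\Delta=0\}$. Equivalently, $M$ is the cokernel of an injective map between equivariant free modules of the same positive rank which is \newword{minimal}, meaning that it vanishes at the origin. The \newword{Betti table} of $M$ lists the multiplicities $\beta_{i,\lambda}$ of $\SS_\lambda(V)$ in $\Tor_i^R(M,\CC)$, for $i=0,1$. We call such a table \newword{realizable}. Realizable tables are closed under addition, by taking direct sums.

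To any table $\beta$ we attach the \newword{rank table} $\tb_{i,\lambda}=K_\lambda\beta_{i,\lambda}$. For an order ideal $J\subseteq\YY_\pm$, let $J^\circ$ be the set of its non-maximal elements. A finitely supported table of nonnegative rational numbers is admissible if
\begin{equation}\label{eq:admissible}
\sum_\lambda\tb_{0,\lambda}=\sum_\lambda\tb_{1,\lambda},
\qquad\text{and}\qquad
\sum_{\lambda\in J^\circ}\tb_{0,\lambda}\ge\sum_{\lambda\in J}\tb_{1,\lambda}
\quad\text{for all order ideals }J.
\end{equation}
The common value of the first two sums is the \newword{rank} of $\beta$. By \cite[Theorem~3.8]{FLS}, a nonzero table is admissible if and only if some positive multiple of it is realizable.

For $\lambda\subsetneq\mu$, let $\widetilde P(\lambda,\mu)$ be the rank table with entries $1$ in positions $(0,\lambda)$ and $(1,\mu)$, and zeros elsewhere. It satisfies \eqref{eq:admissible}. The next lemma and its proof are taken from \cite[Theorem~3.6]{FLS}.

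\begin{lemma}\label{lem:hall}
A rank table of nonnegative integers satisfying \eqref{eq:admissible} is a sum of tables $\widetilde P(\lambda,\mu)$.
\end{lemma}

\begin{proof}
Take $\tb_{0,\lambda}$ left vertices and $\tb_{1,\lambda}$ right vertices with each label $\lambda$. Join a left vertex $\lambda$ to a right vertex $\mu$ when $\lambda\subsetneq\mu$. If the labels of a set of right vertices generate the order ideal $J$, then this set has at most $\sum_{J}\tb_{1,\lambda}$ elements and exactly $\sum_{J^\circ}\tb_{0,\lambda}$ neighbors. Hall's theorem therefore gives a perfect matching, whose edges are the required summands.
\end{proof}

\section{Integer points of the cone}\label{sec:cone}

In this section we assume Theorem~\ref{thm:main}. Let $S(\lambda,\mu)$ denote the Betti table of \eqref{eq:small}. Its nonzero entries are $\beta_{0,\lambda}=K_\mu$ and $\beta_{1,\mu}=K_\lambda$, so its rank table is $K_\lambda K_\mu\,\widetilde P(\lambda,\mu)$.

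\subsection{Realizing admissible tables}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(a)]
Lemma~\ref{lem:hall} gives $\tb/D=\sum n_{\lambda\mu}\widetilde P(\lambda,\mu)$ with integers $n_{\lambda\mu}\ge0$. Only pairs with $\beta_{0,\lambda}\beta_{1,\mu}\ne0$ can occur. Hence
\[
\beta=\sum n_{\lambda\mu}\,\frac{D}{K_\lambda K_\mu}\,S(\lambda,\mu)
\]
has integer coefficients, and $\beta$ is realized by a direct sum of small pure resolutions.
\end{proof}

For part (b) we use the following result.

\begin{theorem}[{Derksen--Makam \cite[Theorem~1.8]{DM1}}]\label{thm:dm}
Let $N\ge2$ and let $\cX\subseteq\Mat_N(\CC)$ be a linear subspace. If $\cX\otimes\Mat_d(\CC)$ contains an invertible matrix for some $d\ge1$, then it does so for every $d\ge N-1$.
\end{theorem}

\begin{lemma}\label{lem:large}
If $\beta$ is an admissible integer table of rank $N\ge1$, then $d\beta$ is realizable for all positive integers $d\ge N-1$.
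\end{lemma}

\begin{proof}
Let $F_i=\bigoplus_\lambda\SS_\lambda(V)^{\oplus\beta_{i,\lambda}}\otimes R$, and let $\cX\subseteq\Mat_N(\CC)$ be the space of values at $\one$ of minimal equivariant maps $F_1\to F_0$. The corresponding space for maps $F_1^{\oplus d}\to F_0^{\oplus d}$ is $\cX\otimes\Mat_d(\CC)$. By Lemma~\ref{lem:orbit}(ii), it contains an invertible matrix exactly when $d\beta$ is realizable. This holds for $d=D$ by part (a). If $N\geq 2$, apply Theorem~\ref{thm:dm}. If $N=1$, then $\cX=\CC$ and every $d$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}(b)]
By Lemma~\ref{lem:hall}, write $\tb=\sum n_{\lambda\mu}\widetilde P(\lambda,\mu)$ with integers $n_{\lambda\mu}\ge0$. The pairs with $n_{\lambda\mu}>0$ are the edges of a bipartite graph on the $m$ nonzero entries of $\beta$. If this graph has a cycle, we can alternately add and subtract the smallest coefficient along the cycle so as to delete an edge without changing $\tb$. So we may assume that the graph is a forest, with at most $m-1$ edges.

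Dividing each $n_{\lambda\mu}$ by $K_\lambda K_\mu$ with remainder gives
\[
\beta=\sum q_{\lambda\mu}\,S(\lambda,\mu)+\beta',\qquad q_{\lambda\mu}\in\ZZ_{\ge0}.
\]
The table $\beta'$ has integer entries. Its rank table is a sum of fewer than $(m-1)H$ tables $\widetilde P(\lambda,\mu)$, so $\beta'$ is admissible of rank less than $(m-1)H$. For $d\ge(m-1)H$, Lemma~\ref{lem:large} shows that $d\beta'$ is zero or realizable. Hence $d\beta$ is realizable.
\end{proof}

\subsection{Sharpness}

If $K_\lambda$ and $K_\mu$ are coprime, then $S(\lambda,\mu)$ is the first integer point on its ray, so every integer point of that ray is realizable. In the bi-equivariant setting it is enough for the characters to be coprime.

\begin{proposition}\label{prop:sharp}
Let $\lambda\subsetneq\mu$, and suppose that $s_\lambda$ and $s_\mu$ are coprime in $\ZZ[t_1^{\pm1},\dots,t_k^{\pm1}]$. A table on the ray through $S(\lambda,\mu)$ is the Betti table of a bi-equivariant module if and only if it is a positive integer multiple of $S(\lambda,\mu)$.
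\end{proposition}

\begin{proof}
The multiples occur by Theorem~\ref{thm:main}. Conversely, a bi-equivariant module with table on this ray has a bi-equivariant minimal resolution
\[
\SS_\lambda(V)\otimes Q\otimes R\leftarrow\SS_\mu(V)\otimes P\otimes R\leftarrow 0,
\]
where $P$ and $Q$ are representations of $\GL(W)$. Its value at $\one$ is an isomorphism of $\GL_k$-representations, so the characters satisfy $s_\lambda\chi_Q=s_\mu\chi_P$. By unique factorization, $\chi_P=c\,s_\lambda$ and $\chi_Q=c\,s_\mu$ for some Laurent polynomial $c$ with integer coefficients. The Betti table is then $c(1,\dots,1)\,S(\lambda,\mu)$.
\end{proof}

\begin{remark}
For $k\ge3$ this hypothesis is mild. Dvornicich and Zannier \cite{DZ} proved that $s_\lambda$ is irreducible or a unit whenever the integers $\lambda_i-\lambda_{i+1}+1$, for $1\le i<k$, have greatest common divisor $1$. So the proposition applies if both weights have this property and $\mu-\lambda$ is not constant.
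\end{remark}

\begin{example}\label{ex:koszul}
Some rescaling is unavoidable in Theorem~\ref{thm:integral}. Let $k=2p+1\ge3$, and let $\beta$ have one generator of type $\bigwedge^pV$ and one relation of type $\bigwedge^{p+1}V$. This table is admissible. We claim that $d\beta$ is not realizable when $d^2<k$. The space of matrices involved is the Koszul example studied in \cite{DM2}.

By \eqref{eq:cauchy}, the value at $\one$ of a map with Betti table $d\beta$ has the form $\sum_i\iota_i\otimes M_i$, where $\iota_i$ is contraction with $v_i^*$ and $M_i\in\Mat_d(\CC)$. If $d^2<k$, the $M_i$ are linearly dependent, and after a change of basis $M_k=0$. Let $V'$ be the span of $v_1,\dots,v_{k-1}$. The map then sends $(\bigwedge^pV'\wedge v_k)\otimes\CC^d$ into $(\bigwedge^{p-1}V'\wedge v_k)\otimes\CC^d$. It has a kernel because $\binom{2p}{p}>\binom{2p}{p-1}$.
\end{example}

\section{Constructing small pure resolutions}\label{sec:construction}

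We prove Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:injective}
Let $\lambda\subsetneq\mu$ in $\YY_\pm$. A general bi-equivariant $R$-linear map
\[
\SS_\mu(V)\otimes\SS_\lambda(W)\otimes R\longrightarrow\SS_\lambda(V)\otimes\SS_\mu(W)\otimes R
\]
is injective.
\end{theorem}

This implies Theorem~\ref{thm:main}. The scalar matrices in $\GL(V)$ force any such map to be homogeneous of degree $|\mu|-|\lambda|>0$, hence minimal. If it is injective, its cokernel has projective dimension $1$ and, by Lemma~\ref{lem:orbit}(ii), support $\{\Delta=0\}$. So the cokernel is Cohen--Macaulay.

These maps form a finite-dimensional vector space in which injectivity is an open condition. It therefore suffices to find one injective map.

\subsection{Informal summary of the argument}

Over $R_\Delta$ the two free modules are isomorphic, by Lemma~\ref{lem:orbit}(i). The problem is to find an isomorphism that has no poles along $\Delta=0$.

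Both modules carry an action of $\fg=\gl(V\oplus W)$. We first show that, because $\lambda\subseteq\mu$, no nonzero quotient of the source by a $\fg$-submodule is killed by a power of $\Delta$. We then build a family of maps $\Phi_s$ over $R_\Delta$, invertible for general $s$, which commutes with a deformation of the $\fg$-action up to an error divisible by $s\Phi_s$.

Now consider the families of elements of the source on which $\Phi_s$ has no pole. The form of the error implies that their values at $s=0$ are stable under $\fg$. By the first step, these values include the generators. Hence we can precompose $\Phi_s$ with a map of the form $\mathrm{id}+O(s)$ and obtain a map without poles. For general $s$ it is still invertible over $R_\Delta$.

\subsection{The Lie algebra action}\label{ss:action}

Decompose $\fg=\fu\oplus\fl\oplus\Hom(V,W)$, where $\fu=\Hom(W,V)$ and $\fl=\gl(V)\oplus\gl(W)$. Let $\fp=\fl\oplus\Hom(V,W)$. The subalgebra $\fu$ is abelian with basis $x_{ij}$, so its enveloping algebra is $R$. We complete the $x_{ij}$ to a basis of $\fg$ with
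\[
a_{ij}=v_i\otimes v_j^*,\qquad b_{ij}=w_i\otimes w_j^*,\qquad y_{ij}=w_i\otimes v_j^*.
\]

Let $F$ be a finite-dimensional representation of $G$, and let $A_{ij}$ and $B_{ij}$ be the operators by which $a_{ij}$ and $b_{ij}$ act on $F$. Each $A_{ij}$ commutes with each $B_{pq}$. We assemble them into $k\times k$ matrices $A$ and $B$, which we multiply in the usual way; for instance $((B+s)A)_{ij}=\sum_qB_{iq}A_{qj}+sA_{ij}$. Differentiating the action of $G$ on $F\otimes R$ gives the operators
\[
\hat A_{ij}=A_{ij}+\sum_q x_{iq}\partial_{jq},\qquad
\hat B_{ij}=B_{ij}-\sum_p x_{pj}\partial_{pi}.
\]

Define the generalized Verma module
\[
M(F)=U(\fg)\otimes_{U(\fp)}\bigl(F\otimes\det(W)^{-k}\bigr),
\]
where $\Hom(V,W)$ acts by zero on the second factor. By the Poincar\'e--Birkhoff--Witt theorem we may identify $M(F)$ with $F\otimes R$. Then $x_{ij}$ acts by multiplication, $a_{ij}$ by $\hat A_{ij}$, and $b_{ij}$ by $\hat B_{ij}-k\delta_{ij}$. To find the action $Y_{ij}$ of $y_{ij}$, move it past a polynomial in the $x$'s using
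\[
[y_{ij},x_{pq}]=\delta_{jp}b_{iq}-\delta_{iq}a_{pj},\qquad
[[y_{ij},x_{pq}],x_{tu}]=-\delta_{jp}\delta_{iu}x_{tq}-\delta_{iq}\delta_{jt}x_{pu}.
\]
The result is
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_{ij}&=\sum_qB_{iq}\partial_{jq}-k\,\partial_{ji}-\sum_pA_{pj}\partial_{pi}-\sum_{p,q}x_{pq}\partial_{pi}\partial_{jq}\\
&=\sum_q\partial_{jq}\circ\hat B_{iq}-\sum_pA_{pj}\partial_{pi}.
\end{aligned}
\end{equation}

For an indeterminate $s$, put
\[
Y^s_{ij}=Y_{ij}+s\,\partial_{ji}.
\]
These differential operators act on $F\otimes R_\Delta[s]$ and preserve $F\otimes R[s]$. Under $G$, both the $Y_{ij}$ and the $\partial_{ji}$ transform like the $y_{ij}$. In other words, $y_{ij}\otimes f\mapsto Y_{ij}^s f$ is a $G$-equivariant map from $\Hom(V,W)\otimes F\otimes R_\Delta[s]$ to $F\otimes R_\Delta[s]$.

Let $F'$ be a second representation of $G$, whose operators we mark with primes.

\begin{lemma}\label{lem:commutator}
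Let $\Phi\colon F\otimes R_\Delta[s]\to F'\otimes R_\Delta[s]$ be bi-equivariant and $R_\Delta[s]$-linear, and put $\varphi=\Phi(\one)$. Then $Y'^{\,s}_{ij}\Phi-\Phi Y^s_{ij}$ is $R_\Delta[s]$-linear, and its value at $\one$ is
\[
\varphi\,\bigl((B+s)A\bigr)_{ij}-\bigl((B'+s)A'\bigr)_{ij}\,\varphi .
\]
\end{lemma}

\begin{proof}
Write $\Phi_{pq}$ for the entrywise derivative $\partial\Phi/\partial x_{pq}$. Equivariance means that $\Phi$ intertwines $\hat A$ with $\hat A'$ and $\hat B$ with $\hat B'$, that is,
\begin{equation}\label{eq:equiv}
\Phi A_{pj}-A'_{pj}\Phi=\sum_q x_{pq}\Phi_{jq},\qquad
B'_{ip}\Phi-\Phi B_{ip}=\sum_t x_{tp}\Phi_{ti}.
\end{equation}
By the second line of \eqref{eq:Y},
\[
Y'^{\,s}_{ij}\Phi-\Phi Y^s_{ij}
=\sum_q\Phi_{jq}\hat B_{iq}-\sum_pA'_{pj}\Phi_{pi}+\sum_p(\Phi A_{pj}-A'_{pj}\Phi)\,\partial_{pi}+s\,\Phi_{ji}.
\]
By \eqref{eq:equiv}, the third sum equals $\sum_{p,q}x_{pq}\Phi_{jq}\partial_{pi}$. This cancels the part of the first sum that involves derivatives. What remains is multiplication by the matrix
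\[
\sum_q\Phi_{jq}B_{iq}-\sum_pA'_{pj}\Phi_{pi}+s\,\Phi_{ji}.
\]
At $\one$, the equations \eqref{eq:equiv} give $\Phi_{jq}=\varphi A_{qj}-A'_{qj}\varphi$ and $\Phi_{pi}=B'_{ip}\varphi-\varphi B_{ip}$. Substitute the first formula in the first and last terms, and the second formula in the middle term. The two copies of $\sum_qA'_{qj}\varphi B_{iq}$ cancel, and we are left with the stated expression.
\end{proof}

\subsection{The source has no torsion quotient}

We abbreviate $M(\SS_\alpha(V)\otimes\SS_\gamma(W))$ to $M(\alpha|\gamma)$. The twist by $\det(W)^{-k}$ was chosen to make the following lemma true.

\begin{lemma}\label{lem:simple}
For every $\lambda\in\YY_\pm$, the $\fg$-module $M(\lambda|\lambda)$ is simple.
\end{lemma}

\begin{proof}
Order the basis of $V\oplus W$ as $w_1,\dots,w_k,v_1,\dots,v_k$, so that $\fp$ contains the upper triangular matrices. Let $N$ be a nonzero submodule. It is graded, because the identity of $V$ acts on the part of degree $d$ by $|\lambda|+d$. Its nonzero piece of lowest degree is killed by the $y_{ij}$.

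Choose a $G$-summand $\SS_\alpha(V)\otimes\SS_\gamma(W)$ of that piece. Its highest weight vector is a highest weight vector for $\fg$, of weight $(\gamma_1-k,\dots,\gamma_k-k,\alpha_1,\dots,\alpha_k)$. Adding $(2k-1,\dots,1,0)$ to this weight gives the entries
\[
\gamma_i+k-i\quad(1\le i\le k),\qquad \alpha_i+k-i\quad(1\le i\le k).
\]
By Harish-Chandra's theorem on central characters, this list is a permutation of the corresponding list for the generator of $M(\lambda|\lambda)$. The latter contains each number $\lambda_i+k-i$ twice. Each half of our list is strictly decreasing, so $\alpha=\gamma=\lambda$. The summand therefore has degree $0$, and it generates $M(\lambda|\lambda)$.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $\lambda\subseteq\mu$. If a $\fg$-module quotient $Q$ of $M(\mu|\lambda)$ is killed by a power of $\Delta$, then $Q=0$.
\end{proposition}

\begin{proof}
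Put $r=|\mu|-|\lambda|$ and $E=(V\oplus W)^{\otimes r}$. The projection $V\oplus W\to V$ is $\fp$-linear if $\Hom(V,W)$ acts on $V$ by zero. With Pieri's rule, it gives a surjection of $\fp$-modules
\[
\SS_\lambda(V)\otimes\SS_\lambda(W)\otimes E\twoheadrightarrow\SS_\mu(V)\otimes\SS_\lambda(W).
\]
Induction from $\fp$ to $\fg$ is exact and commutes with tensoring by the $\fg$-module $E$. So we obtain surjections of $\fg$-modules
\[
M(\lambda|\lambda)\otimes E\twoheadrightarrow M(\mu|\lambda)\twoheadrightarrow Q.
\]
The composite corresponds to a $\fg$-linear map $h\colon M(\lambda|\lambda)\to Q\otimes E^*$.

The $\fu$-module $E^*$ has a finite filtration with trivial one-dimensional quotients. Thus $Q\otimes E^*$ has a finite filtration by $R$-submodules with quotients isomorphic to $Q$, and it is killed by a power of $\Delta$. As $M(\lambda|\lambda)$ is free over $R$, the map $h$ is not injective. By Lemma~\ref{lem:simple} it is zero, and so $Q=0$.
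\end{proof}

\subsection{A family of intertwiners}

From now on,
\[
F=\SS_\mu(V)\otimes\SS_\lambda(W),\qquad F'=\SS_\lambda(V)\otimes\SS_\mu(W).
\]
We use $\one$ to identify both $V$ and $W$ with $\CC^k$, and write $\SS_\nu$ for $\SS_\nu(\CC^k)$. Then $A_{ij}$ and $B_{ij}$ are the actions of the matrix unit $e_{ij}\in\gl_k$ on the two factors of $F=\SS_\mu\otimes\SS_\lambda$.

\begin{lemma}\label{lem:rmatrix}
There is a $\GL_k$-equivariant endomorphism $\rho_s$ of $F$, depending polynomially on $s$, such that $\det\rho_s$ is not the zero polynomial and
\begin{equation}\label{eq:rmatrix}
\rho_s\,\bigl(B(A+s)\bigr)_{ij}=\bigl((A+s)B\bigr)_{ij}\,\rho_s\qquad\text{for all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to find a solution over $\CC(s)$ and clear denominators. Let $F^\flat=\SS_\mu\otimes\SS_\lambda^*$. Transposing the second tensor factor is a $\GL_k$-equivariant linear isomorphism $\End(F)\to\End(F^\flat)$ that sends the identity to the identity. We will construct the image $\tau$ of $\rho_s$.

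The element $e_{ij}$ acts on $\SS_\lambda^*$ by $B^\vee_{ij}=-B_{ij}^{\mathsf T}$. Transposition reverses products in the second factor only, so \eqref{eq:rmatrix} becomes
\[
B^\vee\,\tau\,(A+s)=(A+s)\,\tau\,B^\vee .
\]
This is an equation of $k\times k$ matrices over $\End(F^\flat)\otimes\CC(s)$, with $\tau$ read as a scalar matrix. Let $Z=A+B^\vee$, whose entries give the action of $\gl_k$ on $F^\flat$. An equivariant $\tau$ commutes with $Z$. After adding $(A+s)\tau(A+s)$ to both sides, the equation says that
\begin{equation}\label{eq:commute}
\tau\,(Z+s)\ \text{ commutes with }\ A .
\end{equation}

View these matrices as operators on $F^\flat\otimes(\CC^k)^*$. Then $A$ and $Z$ both have the form $-\sum e_{ij}\otimes e_{ji}$, with the first factor acting on $\SS_\mu$ for $A$ and on $F^\flat$ for $Z$. In particular both are $\GL_k$-equivariant. Let $\SS_\nu\subseteq F^\flat$ be a summand. By Pieri's rule, $\SS_\nu\otimes(\CC^k)^*$ is the sum of those $\SS_{\nu-\varepsilon_j}$ for which $\nu-\varepsilon_j\in\YY_\pm$, where $\varepsilon_j$ is the $j$-th unit vector. The Casimir element $\sum e_{ij}e_{ji}$ acts on $\SS_\nu$ by $c(\nu)=\sum_i\nu_i(\nu_i+k+1-2i)$, and on $(\CC^k)^*$ by $k$. Hence $Z$ acts on the summand $\SS_{\nu-\varepsilon_j}$ by
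\[
\tfrac12\bigl(c(\nu)+k-c(\nu-\varepsilon_j)\bigr)=\nu_j+k-j .
\]

Define $g\colon\ZZ\to\CC(s)$ by $g(0)=1$ and $(s+n)\,g(n)=g(n-1)$, and put
\[
f(\nu)=\prod_{j=1}^k g(\nu_j+k-j).
\]
Let $\tau$ act on the $\nu$-isotypic part of $F^\flat$ by $f(\nu)$. On $\SS_{\nu-\varepsilon_j}\subseteq\SS_\nu\otimes(\CC^k)^*$, the operator $\tau(Z+s)$ is then the scalar
\[
f(\nu)\,(s+\nu_j+k-j)=f(\nu-\varepsilon_j).
\]
This depends only on the isomorphism type of the summand. So $\tau(Z+s)$ commutes with every equivariant operator, which proves \eqref{eq:commute}.

Finally, $s^ng(n)\to1$ as $s\to\infty$, and every $\nu$ occurring in $F^\flat$ has $|\nu|=|\mu|-|\lambda|$. With $e=|\mu|-|\lambda|+\binom k2$, it follows that $s^e\tau$ tends to the identity. So does $s^e\rho_s$, and therefore $\det\rho_s\ne0$.
\end{proof}

Let $\sigma\colon F\to F'$ exchange the two tensor factors, so that $A'_{ij}\sigma=\sigma B_{ij}$ and $B'_{ij}\sigma=\sigma A_{ij}$. Applying Lemma~\ref{lem:orbit}(i) to each coefficient of $\sigma\rho_s$, we obtain a bi-equivariant map
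\[
\Phi_s\colon F\otimes R_\Delta[s]\to F'\otimes R_\Delta[s],\qquad \Phi_s(\one)=\sigma\rho_s .
\]

\begin{proposition}\label{prop:intertwine}
There are $R_\Delta$-linear endomorphisms $C_{ij}$ of $F\otimes R_\Delta$, independent of $s$, such that
\[
Y'^{\,s}_{ij}\,\Phi_s=\Phi_s\,\bigl(Y^s_{ij}+s\,C_{ij}\bigr)\qquad\text{for all }i,j.
\]
\end{proposition}

\begin{proof}
The map $\Hom(V,W)\otimes F\to F$ given by $y_{ij}\otimes u\mapsto(A_{ij}-B_{ij})u$ is $\GL_k$-equivariant. By Lemma~\ref{lem:orbit}(i) it is the value at $\one$ of a bi-equivariant map over $R_\Delta$. Let $C_{ij}$ be the components of that map.

By Lemma~\ref{lem:commutator} and \eqref{eq:rmatrix}, the operator $Y'^{\,s}_{ij}\Phi_s-\Phi_sY^s_{ij}$ is $R_\Delta[s]$-linear, and its value at $\one$ is the $(i,j)$ entry of
\[
\sigma\rho_s\,(B+s)A-\sigma\,(A+s)B\,\rho_s
=\sigma\rho_s\bigl((B+s)A-B(A+s)\bigr)
=s\,\sigma\rho_s\,(A-B).
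\]
Thus the operators $Y'^{\,s}_{ij}\Phi_s-\Phi_sY^s_{ij}$ and the operators $s\,\Phi_sC_{ij}$ are the components of two bi-equivariant $R_\Delta[s]$-linear maps
\[
\Hom(V,W)\otimes F\otimes R_\Delta[s]\to F'\otimes R_\Delta[s]
\]
with the same value at $\one$. They are equal by Lemma~\ref{lem:orbit}(i).
\end{proof}

\begin{example}\label{ex:21}
Take $k=3$, $\lambda=(1,0,0)$ and $\mu=(2,1,0)$, a case of the conjecture not covered in \cite{FLS}. After dividing by a common factor, $\tau$ acts on the summands of
\[
F^\flat=\SS_{(2,1,-1)}\oplus\SS_{(2,0,0)}\oplus\SS_{(1,1,0)}
\]
by $s$, $s+2$ and $s+4$. Correspondingly $\rho_s=s+\sum A_{ij}B_{ji}$ acts on the summands of
\[
F=\SS_{(3,1,0)}\oplus\SS_{(2,2,0)}\oplus\SS_{(2,1,1)}
\]
by $s+2$, $s$ and $s-2$. The weight $(2,1,-1)$ does not occur in \eqref{eq:cauchy}, so $\Phi_s$ has a pole along $\Delta=0$ unless $s=0$. But $\Phi_0$ is not injective. No member of the family is the map we want, and a correction is needed.
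\end{example}

\subsection{The proof of Theorem~\ref{thm:injective}}

Consider the elements on which $\Phi_s$ has no pole,
\[
\cL=\{\,u\in F\otimes R_\Delta[s]\ :\ \Phi_s(u)\in F'\otimes R[s]\,\},
\]
and let $L\subseteq F\otimes R_\Delta$ be the image of $\cL$ under the substitution $s=0$. Both are stable under $G$ and under multiplication by $R$.

The operators $Y'^{\,s}_{ij}$ preserve $F'\otimes R[s]$. By Proposition~\ref{prop:intertwine}, $\cL$ is therefore stable under
\[
Y^s_{ij}+sC_{ij}=Y_{ij}+s\,(\partial_{ji}+C_{ij}).
\]
Setting $s=0$, we find that $L$ is stable under the $Y_{ij}$. Hence $L\cap(F\otimes R)$ is a $\fg$-submodule of $F\otimes R=M(\mu|\lambda)$.

Choose $e\geq 0$ so that $\Delta^e\Phi_s$ has entries in $R[s]$. Then $\cL$, and hence $L$, contains $\Delta^e(F\otimes R)$. So the quotient of $M(\mu|\lambda)$ by $L\cap(F\otimes R)$ is killed by $\Delta^e$, and it is zero by Proposition~\ref{prop:torsion}. In particular, $L$ contains the space of generators $F=F\otimes1$.

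Since $G$ is reductive, the surjection $\cL\to L$ has a $G$-equivariant section $F\to\cL$ over $F$. Extend this section $R_\Delta[s]$-linearly to a bi-equivariant endomorphism $\Gamma_s$ of $F\otimes R_\Delta[s]$. By construction, $\Gamma_0$ is the identity and $\Gamma_s(F)\subseteq\cL$. The second property says that
\[
\Psi_s=\Phi_s\circ\Gamma_s
\]
has entries in $R[s]$. Its value at $\one$ is $\sigma\rho_s\,\Gamma_s(\one)$. The polynomial $\det\rho_s$ is nonzero by Lemma~\ref{lem:rmatrix}, and the polynomial $\det\Gamma_s(\one)$ is nonzero because it equals $1$ at $s=0$.

Let $s_0\in\CC$ be a root of neither polynomial. Then $\Psi_{s_0}\colon F\otimes R\to F'\otimes R$ is bi-equivariant and invertible at $\one$. It is injective by Lemma~\ref{lem:orbit}(ii). \qed

\subsection{An extension to rectangular matrices}\label{ss:rect}

Now let $\dim V=k\le n=\dim W$, and keep the notation $R=\Sym(V\otimes W^*)$.

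\begin{theorem}\label{thm:rect}
Let $\lambda\subsetneq\mu$ be partitions with at most $k$ parts. There is a bi-equivariant map
\[
\Psi\colon\SS_\mu(V)\otimes\SS_\lambda(W)\otimes R\longrightarrow\SS_\lambda(V)\otimes\SS_\mu(W)\otimes R
\]
such that $\Psi(T)$ is injective for every injective $T\in\Hom(V,W)$. Consequently, if $\cS$ is the tautological subbundle on $\Gr(k,W)$, then $\SS_\mu(\cS)\otimes\SS_\lambda(W)$ embeds as a homogeneous subbundle of $\SS_\lambda(\cS)\otimes\SS_\mu(W)$.
\end{theorem}

\begin{proof}
Start with an injective map from Theorem~\ref{thm:injective}, for $n=k$. By \eqref{eq:cauchy}, its value at $T$ is a finite sum of composites
\begin{multline*}
\SS_\mu(V)\otimes\SS_\lambda(W)\xrightarrow{\,p\otimes1\,}
\SS_\lambda(V)\otimes\SS_\nu(V)\otimes\SS_\lambda(W)\\
\xrightarrow{\,1\otimes\SS_\nu(T)\otimes1\,}
\SS_\lambda(V)\otimes\SS_\nu(W)\otimes\SS_\lambda(W)
\xrightarrow{\,1\otimes q\,}\SS_\lambda(V)\otimes\SS_\mu(W).
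\end{multline*}
Here $\nu$ is a partition with at most $k$ parts, and $p$ and $q$ are equivariant maps that do not depend on $T$. Since $\lambda$, $\mu$ and $\nu$ all have at most $k$ parts, $p$ and $q$ come from natural transformations of Schur functors. So the same formula defines a bi-equivariant map $\Psi$ for every $n\ge k$.

Let $T$ be injective, and regard it as an inclusion $V\subseteq W$. By naturality, the restriction of $\Psi(T)$ to $\SS_\mu(V)\otimes\SS_\lambda(V)$ is the value of the original map at the identity, followed by the inclusion of $\SS_\lambda(V)\otimes\SS_\mu(V)$ into the target. This restriction is injective.

Let $U\subseteq\GL(W)$ be the unipotent group of elements that act trivially on $V$ and on $W/V$. It fixes $T$, so it preserves $\ker\Psi(T)$. If this kernel were nonzero, it would contain a nonzero $U$-fixed vector. However, the $U$-fixed subspace of $\SS_\lambda(W)$ is the irreducible representation of $\GL(V)\times\GL(W/V)$ generated by the highest weight vector. This is $\SS_\lambda(V)$, because $\lambda$ has at most $k$ parts. Hence the $U$-fixed vectors of the source lie in $\SS_\mu(V)\otimes\SS_\lambda(V)$, where $\Psi(T)$ is injective. We conclude that $\ker\Psi(T)=0$.

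The last assertion follows by descent along the $\GL(V)$-bundle of injective maps over $\Gr(k,W)$.
\end{proof}

\begin{remark}
Choose a splitting $W=V\oplus V'$, with $k$ and $\dim V'$ large. Taking the $\SS_\alpha(V')$-isotypic part of $\Psi(T)$ gives an equivariant injection
\[
\SS_\mu(V)\otimes\SS_{\lambda/\alpha}(V)\hookrightarrow\SS_\lambda(V)\otimes\SS_{\mu/\alpha}(V)
\qquad(\alpha\subseteq\lambda\subsetneq\mu).
\]
On characters, this recovers the Schur positivity of $s_\lambda s_{\mu/\alpha}-s_\mu s_{\lambda/\alpha}$, a special case of a theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}.
\end{remark}

\end{document}
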